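\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\arec}{\operatorname{arec}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Joint distributions of mesh patterns of length two]{Joint distributions of mesh patterns of length two and the patterns in Kitaev and Zhang's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zeng constructed two involutions on permutations, each of which exchanges two triples of mesh patterns of length 2. For each involution we determine the joint distribution of all six patterns. We also find a continued fraction for the patterns Nr.~57 and 58 and a recurrence for Nr.~61 and 62. This enumerates every pattern in Kitaev and Zhang's list of equidistributions with unknown enumeration. One further recurrence gives the distributions of 624 of the 1024 mesh patterns of length 2.
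\end{abstract}

\maketitle

\section{Introduction}

Mesh patterns, due to Br\"and\'en and Claesson \cite{BC}, provide a common language for many permutation statistics. One may ask which patterns have the same distribution, and what this distribution is. For patterns of length 2 the first question has recently been settled. This paper deals with the second.

Let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$, written as words. Two letters of $\pi\in S_n$ cut its diagram into nine boxes $ij$, where $i\in\{0,1,2\}$ is the column and $j\in\{0,1,2\}$ is the row. For an inversion $(a,b)$, with $a>b$ and $a$ to the left of $b$, the boxes are
\[
\begin{matrix}02&&12&&22\\[-3pt] &a&&&\\[-3pt] 01&&11&&21\\[-3pt] &&&b&\\[-3pt] 00&&10&&20\end{matrix}
\]
Let $R$ be a set of boxes. An \emph{occurrence} of the mesh pattern $(21,R)$ is an inversion for which all boxes in $R$ are empty, and similarly for $(12,R)$. We abbreviate
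\[
\pt{R}=(21,\,R\cup\{10,20\}).
\]
A pattern in an exponent stands for its number of occurrences in $\pi$. An \emph{antirecord} is a right-to-left minimum, and $\arec$ is the number of antirecords. We write $(a)_n=a(a+1)\cdots(a+n-1)$.

Hilmarsson et al.~\cite{Hil} studied the avoidance of mesh patterns of length 2, and Kitaev and Zhang \cite{KZ} their distributions. In \cite[Table~2]{KZ} five groups of patterns are listed as proved or conjectured to be equidistributed, with unknown enumeration. They are the first five rows of Table~\ref{tab}. The equidistribution of Nr.~48 and 49 is \cite[Theorem~5.1]{KZ}. Han and Zeng \cite[Theorems~1.6 and~1.9]{HZ} completed the first three rows, and added the last two, by means of involutions $\Phi$ and $\Psi$ on $S_n$ which exchange triples of patterns:
\begin{align}
\Phi:&\quad(\pt{01},\pt{01,12},\pt{01,02,12})\longleftrightarrow(\pt{02},\pt{02,11},\pt{01,02,11}),\label{Phi}\\
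\Psi:&\quad(\pt{22},\pt{11,22},\pt{11,12,22})\longleftrightarrow(\pt{21},\pt{12,21},\pt{11,12,21}).\label{Psi}
\end{align}
Among these twelve patterns they found the distribution of $\pt{01}$ and $\pt{02}$. The latter counts exclusive records, for which continued fractions were available \cite{DK,SZ}.

Su, Kitaev and Zhang \cite{SKZ} then reduced the classification by distribution to three conjectures. Fang et al.~\cite{FFK} proved two of them, including the equidistribution of Nr.~61 and 62. Zhang and Zhao \cite[Theorem~1.1]{ZZ} proved the last one, that of Nr.~57 and 58. The papers \cite{SKZ,FFK} also find several distributions, and \cite{SKZ} counts the avoiders of Nr.~48--50. To our knowledge, however, none of the distributions in Table~\ref{tab} has been determined. We determine all of them.

\begin{table}[htbp]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
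Nr. & Representatives & Class in \cite{SKZ} & Ref.\\ \hline\hline
23, 24 & $\pt{11,12,22}$, $\pt{11,12,21}$ & 48 & Cor.~\ref{cor2}\\ \hline
48, 50 & $\pt{01,02,12}$, $\pt{01,02,11}$ & 47 & Cor.~\ref{cor1}\\
49 & $(12,\{00,01,11,12,20\})$ & & \\ \hline
53, 54 & $\pt{01,12}$, $\pt{02,11}$ & 70 & Cor.~\ref{cor1}\\ \hline
57, 58 & $(12,R)$, $(21,R)$, $R=\{01,11,12,20\}$ & 69 & Thm.~\ref{main3}\\ \hline
61, 62 & $(12,\{00,01,12,20\})$, $\pt{02,21}$ & 71 & Thm.~\ref{main4}\\ \hline\hline
$1^*$, $2^*$ & $\pt{22}$, $\pt{21}$ & 7 & Cor.~\ref{cor2}\\ \hline
$3^*$, $4^*$ & $\pt{11,22}$, $\pt{12,21}$ & 67 & Cor.~\ref{cor2}\\ \hline
\end{tabular}
\medskip
\caption{The patterns enumerated here, up to reverse, complement and inverse. The numbers are those of \cite{Hil,KZ,HZ}.}\label{tab}
\end{table}

We begin with the six patterns in \eqref{Phi}. Put
\[
F=\sum_{n\ge0}t^n\sum_{\pi\in S_n}x^{\arec}\,
y_1^{\pt{01}}q_1^{\pt{01,12}}p_1^{\pt{01,02,12}}\,
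y_2^{\pt{02}}q_2^{\pt{02,11}}p_2^{\pt{01,02,11}}.
\]
For $i=1,2$ let
\[
f_i(z)=\sum_{n\ge0}(y_i)_nz^n,\qquad P_i(z)=\frac{f_i(z)}{1-(q_i-1)y_izf_i(z)},
\]
and define
\begin{align*}
K(z)&=1+(q_1-1)y_1zP_1(z)+(q_2-1)y_2zP_2(z),\\
\rho(z)&=(p_1q_1-1)(p_2q_2-1)+(p_1q_1-1)P_1(z)+(p_2q_2-1)P_2(z).
\end{align*}
With $\eta=y_1+y_2-1$, $\kappa=xK(t)$ and $T=t/(1-\xi)$, consider the formal power series in $t$ and $\xi$
\[
\Omega=(1-\xi)^{-\eta}\exp\Bigl(x\int_0^\xi\frac{K(t/(1-s))-K(t)}{s}\,ds\Bigr).
\]
Finally, let $\Lambda$ be the linear map
\[
\Lambda\Bigl(\sum_{n\ge0}a_n(t)\xi^n\Bigr)=\sum_{n\ge0}a_n(t)\,(\kappa)_n\,t^n.
\]

\begin{theorem}\label{main1}
We have
\begin{equation}\label{eq:main1}
\frac1F=1-xt-y_1y_2\,\frac{\Lambda\bigl((\xi+xt\rho(T))\,T\,\Omega\bigr)}{\Lambda(\Omega)}.
\end{equation}
\end{theorem}

An involution with property \eqref{Phi} exists if and only if $F$, at $x=1$, is symmetric in the indices $1$ and $2$. This symmetry is visible in \eqref{eq:main1}, so Theorem~\ref{main1} contains \cite[Theorem~1.6]{HZ}.

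\begin{corollary}\label{cor1}
Set $y_1=q_1=p_1=1$ and drop the index $2$. Then the joint distribution of $\arec$ and either triple in \eqref{Phi} is given by
\begin{equation}\label{eq:triple}
F=\frac{\Lambda(\Omega)}{\Lambda((1-\xi)\Omega)-(p-1)qxyt\,\Lambda(TP(T)\Omega)}.
\end{equation}
In particular, Nr.~53 and 54 have the generating function $\Lambda(\Omega)/\Lambda((1-\xi)\Omega)$ with $x=y=1$, and Nr.~48, 49 and 50 have the generating function
\begin{equation}\label{eq:48}
\frac{\sum_{n\ge0}n!\,t^n}{1-(p-1)\sum_{n\ge1}n!\,\bigl(1+\frac12+\dots+\frac1n\bigr)t^{n+1}}.
\end{equation}
\end{corollary}

\begin{proof}
Here $\eta=y$ and $yT\rho(T)=K(T)-1+(p-1)qyTP(T)$. The case $l=0$ of \eqref{eq:key} below reads $\Lambda(\xi\Omega)=xt\Lambda(K(T)\Omega)+y\Lambda(\xi T\Omega)$. Substituting both identities in \eqref{eq:main1} gives \eqref{eq:triple}. If $x=y=q=1$, then $\kappa=1$, $\Omega=1/(1-\xi)$ and
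\[
t\Lambda(TP(T)\Omega)=\sum_{m,j\ge0}m!\,(m+2)_j\,t^{m+j+2}=\sum_{m,j\ge0}\frac{(m+j+1)!}{m+1}\,t^{m+j+2},
\]
which gives \eqref{eq:48}.
\end{proof}

For $p=q=1$, formula \eqref{eq:triple} becomes the quotient ${}_2F_0(x,y;t)/{}_2F_0(x,y-1;t)$ of Dumont and Kreweras \cite{DK}.

For the six patterns in \eqref{Psi}, put
\[
G_n=\sum_{\pi\in S_n}x^{\arec}\,
y_1^{\pt{22}}q_1^{\pt{11,22}}p_1^{\pt{11,12,22}}\,
y_2^{\pt{21}}q_2^{\pt{12,21}}p_2^{\pt{11,12,21}}.
\]
Let $c_{i,1}=p_iq_i-1$, let $c_{i,s}=p_i(q_i-1)(q_i)_{s-1}$ for $s\ge2$, and let
\[
N_m(a,b,c)=m!\,[z^m]\,(1-z)^{-a}(1-y_1z)^{-b}(1-y_2z)^{-c}.
\]

\begin{theorem}\label{main2}
We have $G_0=1$ and
\begin{equation}\label{eq:main2}
G_n=x\sum_{r=0}^{n-1}v(r,n-1-r)\,G_r\qquad(n\ge1).
\end{equation}
Here $v(0,0)=1$, $v(0,m)=p_1p_2q_1q_2(y_1y_2)^m(q_1+q_2)_{m-1}$ for $m\ge1$, and for $r\ge1$
\begin{align*}
v(r,m)=N_m(r-1,1,1)&+\sum_{s=1}^m c_{1,s}\,y_1^s\,N_{m-s}(r-1,s+1,1)\\
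&+\sum_{s=1}^m c_{2,s}\,y_2^s\,N_{m-s}(r-1,1,s+1).
\end{align*}
\end{theorem}

Again the symmetry in the two indices is visible, and it gives \cite[Theorem~1.9]{HZ}.

\begin{corollary}\label{cor2}
Set $y_2=q_2=p_2=1$ and drop the index $1$.
\begin{enumerate}
\item For the pair (Nr.~$3^*$, Nr.~23), or (Nr.~$4^*$, Nr.~24), that is, for $y=1$, we have
\[
G_n=(n-1+x)G_{n-1}+x\sum_{s=1}^{n-1}c_sG_{n-1-s}\qquad(n\ge1).
\]
\item Put $e_n=t^n/\prod_{i=1}^n(1+it)$. For Nr.~$1^*$ or $2^*$, that is, for $p=q=1$, we have
\[
\sum_{n\ge0}G_ne_n=\Bigl(1-x\sum_{m\ge0}m!\,y^me_{m+1}\Bigr)^{-1}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Now $N_m(a,b,c)=(a+b+c)_m$. Hence $v(r,m)=(r+m)v(r,m-1)+c_m$ for $r,m\ge1$. The same holds for $r=0$, where $v(0,m)=p\,(q)_m$ for $m\ge1$. It remains to substitute this in \eqref{eq:main2}.

(2) Now $v(r,m)=m!\,[z^m](1-z)^{-r}(1-yz)^{-1}$ for all $r\ge0$. Define a linear map $\beta_r$ on power series in $z$ by
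\[
\beta_r(z^m)=m!\,e_{r+m+1}/e_r=m!/(t^{-1}+r+1)_{m+1}.
\]
Then $\beta_r(z^m-z^{m+1})=\beta_{r+1}(z^m)$, and so $\beta_r((1-z)^{-r}\varphi)=\beta_0(\varphi)$ for every $\varphi$. Taking $\varphi=1/(1-yz)$ yields $\sum_mv(r,m)e_{r+m+1}=e_r\sum_mm!\,y^me_{m+1}$. Multiply \eqref{eq:main2} by $e_n$ and sum over $n$.
\end{proof}

Two rows of Table~\ref{tab} are not reached by $\Phi$ and $\Psi$. By \cite{ZZ} and \cite{FFK} it is enough to treat one pattern in each.

\begin{theorem}\label{main3}
The generating function $H=\sum_{n\ge0}t^n\sum_{\pi\in S_n}q^{\mathrm{Nr.}\,58}$, which is also that of Nr.~57, is the unique power series in $t$ such that
\begin{equation}\label{eq:main3}
H=\cfrac{1}{1-\cfrac{t}{1+t-\delta_1-\cfrac{2t}{1+2t-\delta_2-\cfrac{3t}{1+3t-\delta_3-\cdots}}}}
\end{equation}
with
\[
\delta_k=\frac{(q-1)t}{k-(k-1)(q-1)tH}.
\]
\end{theorem}

At $q=1$ this is a classical continued fraction for $\sum n!\,t^n$.

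\begin{theorem}\label{main4}
Let $J_0,J_1,\dots$ be the power series in $t$ determined by $J_{-1}=1$ and, for $l\ge0$,
\begin{align*}
J_l=J_{l-1}&+\sum_{m\ge0}(l+1)_m\,t^{m+1}J_{l+m}\\
&+(q-1)\sum_{h,i,j\ge0}(l+q)_h\,(l+h+1)_i\,(i+1)_j\,t^{h+i+j+2}J_j .
\end{align*}
Then $J_0=\sum_{n\ge0}t^n\sum_{\pi\in S_n}q^{\mathrm{Nr.}\,62}$, which is also the generating function of Nr.~61.
\end{theorem}

As in \cite{HZ}, we cut permutations at their antirecords. We also use the standard device of marking occurrences with weight $q-1$ \cite{GJ}, which was applied to Nr.~57 and 58 in \cite{ZZ}. Our codings are variants of the histories in \cite{FFV}.

Sections~2 to 5 contain the proofs of the four theorems. In Section~6 we give a recurrence for the joint distribution of all 128 patterns $\pt{R}$ and say what remains open.

\section{Proof of Theorem~\ref{main1}}

Let $b_1<\dots<b_k$ be the antirecords of $\pi\in S_n$, and put $b_{k+1}=n+1$. Write
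\begin{equation}\label{eq:blocks}
\pi=M_1b_1M_2b_2\cdots M_kb_k .
\end{equation}
All letters of the \emph{block} $M_j$ exceed $b_j$. Let $L_j$ be the subword of the letters which lie to the left of $M_j$ and exceed $b_j$. Put $l_j=|L_j|$, $m_j=|M_j|$ and $l_{k+1}=0$. The \emph{rank} of the $i$th letter of $M_j$ is its rank, counted from below, among the first $l_j+i$ letters of $L_jM_j$. Let $\mathbf r_j$ be the sequence of these ranks.

A \emph{code} is a finite, possibly empty, sequence of triples $(l_j,m_j,\mathbf r_j)$ such that
\[
l_j,m_j\ge0,\qquad l_{j+1}\le l_j+m_j,\qquad \mathbf r_j\in[l_j+1]\times\dots\times[l_j+m_j].
\]

\begin{lemma}\label{lem:code}
The above construction is a bijection from the nonempty permutations onto the nonempty codes with $l_1=0$. We have $\arec=k$ and $n=\sum_j(m_j+1)$.
\end{lemma}

\begin{proof}
The values strictly between $b_j$ and $b_{j+1}$ lie to the left of $b_j$. They are therefore the smallest letters of $L_jM_j$, and deleting them leaves $L_{j+1}$. So $\pi$ yields a code.

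Conversely, given a code, we create positions from left to right and keep a linear order on those which have no value yet. In round $j$ we create $m_j$ positions and insert them in this order with the ranks $\mathbf r_j$. We then create one more position and give it the least unused value $b_j$. Finally we give the next $l_j+m_j-l_{j+1}$ values to the lowest positions of the order, in turn, where $l_{k+1}=0$. The antirecords of the result are exactly the $b_j$, so it has the given code. By the first paragraph every permutation is recovered from its code in this way.
\end{proof}

The inversions whose boxes $10$ and $20$ are empty are the pairs $(a,b_j)$ with $a\in M_j$. Call $a$ \emph{low} (resp.\ \emph{high}) if it is smaller (resp.\ larger) than all letters before it in $L_jM_j$. A \emph{low pivot} is a low letter larger than all later letters of $M_j$. A \emph{high pivot} is a high letter smaller than all later letters of $M_j$. In $F$ the weights are as follows:
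\begin{itemize}
\item $y_1$ for each low letter and $y_2$ for each high letter;
\item $q_1$ for each low pivot and $q_2$ for each high pivot;
\item $p_1$ (resp.\ $p_2$) if $l_j=0$ and the first letter of $M_j$ is a low (resp.\ high) pivot.
\end{itemize}
The product of these weights over $M_j$ depends only on $(l_j,m_j,\mathbf r_j)$. Let $w(l,m)$ be the sum of this product over all $\mathbf r$, for given $l$ and $m$. Write $K(z)=\sum K_sz^s$ and $\rho(z)=\sum\rho_sz^s$.

\begin{lemma}\label{lem:w}
We have $w(0,0)=1$ and, for $m\ge0$,
\begin{subequations}
\begin{align}
w(l,m)&=\sum_{j=0}^m(l+\eta)_j\,K_{m-j}\qquad(l\ge1),\label{eq:wa}\\
w(0,m+1)&=y_1y_2\,\bigl(w(1,m)+\rho_m\bigr).\label{eq:wb}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Write $q_i=1+(q_i-1)$, so that each pivot is either unmarked, with weight $1$, or marked, with weight $q_i-1$.

The series $f_2$ counts permutations by their left-to-right maxima. A permutation with marked high pivots is a direct sum $\sigma_0\oplus1\oplus\sigma_1\oplus\dots\oplus1\oplus\sigma_r$, in which the summands $1$ are the marked letters and the $\sigma_i$ are arbitrary. Hence $P_2$ counts permutations with weights $y_2$ and $q_2$ for high letters and high pivots. By complementation, $P_1$ does the same for low letters and low pivots.

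Let $l\ge1$. The $i$th letter of the block has $l+i\ge2$ possible ranks, of which one is low and another is high. Thus $j$ initial unmarked letters have total weight $(l+\eta)_j$. Suppose that the next letter is a marked high pivot. All later letters are larger, so none of them is low. They form an arbitrary permutation, whose high letters and high pivots are also those of the block. This gives the term $(q_2-1)y_2zP_2(z)$ of $K$. A marked low pivot gives $(q_1-1)y_1zP_1(z)$, and the term $1$ corresponds to blocks without marks. This proves \eqref{eq:wa}.

Let $l=0$ and let the block have $m+1$ letters. The first letter is both low and high, and the others behave as a block with $l=1$. If $m\ge1$, the first letter has the extra factor $p_1q_1$ when it is the largest, and the others then have total weight $[z^m]P_1$. It has the extra factor $p_2q_2$ when it is the smallest, and the others then have total weight $[z^m]P_2$. This proves \eqref{eq:wb} for $m\ge1$. For $m=0$ both sides equal $y_1y_2p_1q_1p_2q_2$.
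\end{proof}

\begin{lemma}\label{lem:h}
The series $h_l=\Lambda((1-\xi)^{-l}\Omega)$ have constant term $1$ and satisfy
\begin{equation}\label{eq:h}
h_l-h_{l-1}=x\sum_{m\ge0}w(l,m)\,t^{m+1}h_{l+m}\qquad(l\ge1).
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds since $\Omega=1$ at $\xi=0$. As $(\kappa)_{n+1}=(\kappa+n)(\kappa)_n$, every power series $A$ satisfies
\[
\Lambda(\xi A)=t\,\Lambda(\kappa A+\xi\,\partial_\xi A).
\]
For $A=(1-\xi)^{-l}\Omega$, with $l\ge0$, the definition of $\Omega$ gives
\[
\kappa A+\xi\,\partial_\xi A=\Bigl(xK(T)+\frac{(l+\eta)\xi}{1-\xi}\Bigr)A.
\]
Therefore
\begin{equation}\label{eq:key}
\Lambda(\xi A)=xt\,\Lambda(K(T)A)+(l+\eta)\,\Lambda(\xi TA).
\end{equation}
For $l\ge1$ this says that
\[
h_l-h_{l-1}=xt\sum_{s\ge0}K_st^sh_{l+s}+(l+\eta)\,t\,(h_{l+1}-h_l).
\]
Iterating, we get $h_l-h_{l-1}=x\sum_{j,s\ge0}(l+\eta)_jK_s\,t^{j+s+1}h_{l+j+s}$. By \eqref{eq:wa} this is \eqref{eq:h}.
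\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $g_N$ be the generating function of the codes which are empty or have $l_1\le N$. Here a triple has the weight of its block times $xt^{m_j+1}$. By Lemma~\ref{lem:code} we have $F=g_0$. Removing the first triple gives
\begin{equation}\label{eq:g}
g_N=1+x\sum_{l=0}^N\sum_{m\ge0}w(l,m)\,t^{m+1}g_{l+m}\qquad(N\ge0).
\end{equation}
This system has only one solution in power series in $t$. Put
\[
\Delta=h_0-x\sum_{m\ge0}w(0,m)\,t^{m+1}h_m.
\]
Summing \eqref{eq:h} over $1\le l\le N$ shows that the series $h_N/\Delta$ solve \eqref{eq:g}. Hence $1/F=\Delta/h_0$. By \eqref{eq:wb} and the case $l=1$ of \eqref{eq:h},
\[
\Delta=(1-xt)h_0-y_1y_2\Bigl(t(h_1-h_0)+x\sum_{m\ge0}\rho_mt^{m+2}h_{m+1}\Bigr).
\]
The expression in the large parentheses is $\Lambda(\xi T\Omega)+xt\Lambda(T\rho(T)\Omega)$, which proves \eqref{eq:main1}.
\end{proof}

\begin{example}
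For Nr.~54 put $u=q-1$. Then $\kappa=1+ut+(u+u^2)t^2+\cdots$ and
\begin{align*}
\Lambda(\Omega)&=1+t+(2+2u)t^2+(6+9u+4u^2)t^3+\cdots,\\
\Lambda((1-\xi)\Omega)&=1+ut^2+(3u+3u^2)t^3+\cdots.
\end{align*}
The quotient is $1+t+(1+q)t^2+(2+3q+q^2)t^3+\cdots$. Indeed, $123$ and $321$ avoid $\pt{02,11}$, the permutation $231$ contains it twice, and the other three contain it once.
\end{example}

\section{Proof of Theorem~\ref{main2}}

Write $\pi=M\,1\,W$ with $|M|=m$ and $|W|=r$. The patterns in \eqref{Psi} have box $10$ shaded and have no shaded box in column $0$. So their occurrences in $\pi$ are their occurrences in $W$, together with some pairs $(a,1)$ with $a\in M$. Moreover $\arec(\pi)=\arec(W)+1$.

Call $a\in M$ \emph{upper} (resp.\ \emph{lower}) if it is larger (resp.\ smaller) than all letters of $W$. The pairs $(a,1)$ contribute:
\begin{itemize}
\item $y_1$ if $a$ is upper, and $y_2$ if $a$ is lower;
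\item $q_1$ if $a$ is upper and a right-to-left minimum of $M$, and $q_2$ if $a$ is lower and a right-to-left maximum of $M$;
\item $p_1$ (resp.\ $p_2$) if $a$ is the last letter of $M$ and is upper (resp.\ lower).
\end{itemize}
Thus Theorem~\ref{main2} follows from the next lemma.

\begin{lemma}
Fix the relative order of the letters of $W$. The total weight of all choices of $M$ is $v(r,m)$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so let $m\ge1$. If $r=0$, every letter is both upper and lower. Build $M$ from right to left. Apart from $(y_1y_2)^m$, the last letter contributes $p_1p_2q_1q_2$, and the $i$th letter from the right contributes $q_1+q_2+i-2$ for $i\ge2$. The product is $v(0,m)$.

Let $r\ge1$. Denote by $\omega_s$ the product of the factors $p_i$, $q_i$ contributed by the last $s$ letters of $M$, and write
\[
\omega_m=1+\sum_{s=1}^m(\omega_s-\omega_{s-1}).
\]
The values in $W$ determine $r-1$ middle gaps, one upper gap and one lower gap. The letters of $M$ are labelled by their positions and are linearly ordered within each gap. A gap whose letters have weight $y$ therefore has the exponential generating function $1/(1-yz)$. So the term $1$ contributes $N_m(r-1,1,1)$.

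The difference $\omega_s-\omega_{s-1}$ vanishes except in two cases. In the first, the last $s$ letters are all upper and the leftmost of them is the smallest. In the second, they are all lower and the leftmost is the largest.

Consider the first case, and sum $\omega_s-\omega_{s-1}$ over the relative orders of these $s$ letters. The result is $p_1q_1-1$ for $s=1$. For $s\ge2$ it is $(q_1-1)p_1(q_1)_{s-1}$, because $(q_1)_{s-1}$ counts $S_{s-1}$ by right-to-left minima. So the sum is $c_{1,s}$. The $s$ letters also have weight $y_1^s$, and they split the upper gap into $s+1$ gaps. Hence the other letters contribute $N_{m-s}(r-1,s+1,1)$. The second case is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{main3}}

We use the representative $(21,\{01,11,12,20\})$ of Nr.~58. Given \eqref{eq:blocks}, write down the following symbols for $j=1,\dots,k$: a $U$ for each letter of $M_j$, from left to right; a $B$ for $b_j$; and a $D$ for each value strictly between $b_j$ and $b_{j+1}$, in increasing order. Join by an arc the $U$ and the $D$ which belong to the same letter.

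We obtain a word without the factor $UD$, with a perfect matching of the $U$'s to later $D$'s. Each such matched word comes from exactly one permutation. Indeed, it is a product of factors $U^mBD^d$. Its symbols $U$ and $B$ list the positions in order, its symbols $B$ and $D$ list the values in order, and the $B$'s are exactly the antirecords of the permutation so defined.

The arcs passing over the $B$ of $b$ are the letters larger than $b$ and to the left of $b$. So $(a,b)$ is an occurrence of Nr.~58 if and only if the arc of $a$ passes over this $B$ and is nested inside every other arc that does so. In particular each $B$ gives at most one occurrence. We mark occurrences with weight $u=q-1$ and write $B^*$ for a marked $B$.

Now read the word from left to right, keeping a list of the open arcs in the order in which they were opened. A marked permutation becomes a sequence of the following steps, beginning and ending with the empty list:
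\begin{itemize}
\item $U$, of weight $t$, appends an entry;
\item $B$, of weight $t$, does nothing;
\item $B^*$, of weight $ut$, needs a nonempty list and \emph{flags} its last entry, which may already be flagged;
\item $D$, of weight $1$, cannot directly follow $U$, and deletes an entry which has no flagged entry to its right.
\end{itemize}
The rule on flags says precisely that the last entry at a step $B^*$ is deleted before all other entries then present. This is the nesting condition.

Call any sequence of such steps that starts from the empty list a \emph{history}. Let $Q=Q(z)$ be the generating function of the histories whose final list has no flag, with $z$ recording the length of that list. Then $Q$ is a power series in $t$ and $tz$, and $Q(0)=H$. Primes denote derivatives in $z$.

\begin{lemma}\label{lem:ric}
With $\gamma=ut/(1-utH)$ we have
\begin{equation}\label{eq:ric}
(1-tz)\Bigl(Q-Q'-\gamma\,Q\,\frac{Q-H}{z}\Bigr)=1.
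\end{equation}
\end{lemma}

\begin{proof}
Classify the histories counted by $Q$ by their last step, which cannot be $B^*$. The empty history contributes $1$, a last step $U$ contributes $tzQ$, and a last step $B$ contributes $tQ$. In particular $(1-tz)Q$ counts those which do not end with $U$. So a last step deleting an unflagged entry contributes $((1-tz)Q)'$.

Suppose that the last step deletes a flagged entry $e$, and consider the step $B^*$ which first flagged $e$. At that moment $e$ was the last entry. The entries to its left remain until the end, so none of them is flagged. Hence the part before this step is counted by $(Q-H)/z$, where $e$ is not counted in the length.

From then on, and until the last step, the entries to the left of $e$ are untouched. Cut this part at all steps $B^*$ applied to $e$. The pieces are arbitrary histories performed to the right of $e$, subject to the following conditions. Each piece but the last ends with the empty list. The last piece leaves no flag and does not end with $U$. The steps $B^*$ applied to $e$ and the pieces thus contribute $\frac{ut}{1-utH}(1-tz)Q$. Altogether
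\[
Q=1+tzQ+tQ+((1-tz)Q)'+\gamma(1-tz)Q\,\frac{Q-H}{z},
\]
which is \eqref{eq:ric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
We linearize the Riccati equation \eqref{eq:ric}. Put
\[
Y=\exp\Bigl(\gamma\int_0^z\frac{Q(s)-H}{s}\,ds\Bigr)=\sum_{k\ge0}Y_kz^k,\qquad V=QY=\sum_{k\ge0}V_kz^k.
\]
The definition of $Y$ and Lemma~\ref{lem:ric} give
\[
zY'+\gamma HY=\gamma V,\qquad (1-tz)(V-V')=Y.
\]
By the first equation, $Y_k=\frac{\gamma}{k+\gamma H}V_k=\delta_kV_k$ for $k\ge1$. The second then gives $V_0-V_1=1$ and
\[
(1+kt-\delta_k)V_k=tV_{k-1}+(k+1)V_{k+1}\qquad(k\ge1).
\]
Since $V$ is a power series in $t$ and $tz$, we may write $V_k=t^kW_k$ with $W_k$ a power series in $t$. Then $W_0=H$, $W_0-tW_1=1$ and
\[
(1+kt-\delta_k)W_k=W_{k-1}+(k+1)tW_{k+1}.
\]
As $t$ divides $\delta_k$, all $W_k$ have constant term $1$. The ratios $r_k=W_k/W_{k-1}$ therefore satisfy
\[
H=\frac1{1-tr_1},\qquad r_k=\frac1{1+kt-\delta_k-(k+1)t\,r_{k+1}}.
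\]
Iterating proves \eqref{eq:main3}. The coefficient of $t^n$ on the right of \eqref{eq:main3} involves only lower coefficients of $H$, so the solution is unique.
\end{proof}

\begin{example}
We find $r_1=1+(1+u)t+(3+3u+u^2)t^2+(13+13u+6u^2+u^3)t^3+\cdots$, whence
\[
H=1+t+(1+q)t^2+(2+3q+q^2)t^3+(8+9q+6q^2+q^3)t^4+\cdots.
\]
At $q=0$ one more step gives $r_1=1+t^2+5t^3+28t^4+\cdots$. So $42$ permutations in $S_5$ avoid Nr.~58.
\end{example}

\section{Proof of Theorem~\ref{main4}}

We keep the notation of Section~2. For $a\in M_j$, the pair $(a,b_j)$ is an occurrence of $\pt{02,21}$ if and only if $a$ is high and $a<b_{j+1}$. The second condition says that $a$ is not among the $l_{j+1}$ largest letters of $L_jM_j$. Both conditions can be read from the code, with $l_{k+1}=0$, and so they make sense for codes with any $l_1$.

For $N\ge0$ let $J_N$ be the generating function of the codes which are empty or have $l_1\le N$. Here $t$ records $\sum_j(m_j+1)$ and $q$ records the occurrences. By Lemma~\ref{lem:code}, $J_0$ is the generating function of Nr.~62. With $J_{-1}=1$, the difference $J_l-J_{l-1}$ counts the nonempty codes with $l_1=l$.

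If the first block contains $r$ occurrences, write its weight as
\[
q^r=1+(q-1)(1+q+\dots+q^{r-1}).
\]
The term $1$ contributes $\sum_m(l+1)_mt^{m+1}J_{l+m}$. In the other terms we distinguish a letter $a\in M_1$ which gives an occurrence, and we assign weight $q$ to each occurrence to its left.

Suppose that in $M_1$ the letter $a$ is preceded by $h$ letters, and followed by $i$ smaller and $j$ larger letters. All high letters before $a$ are smaller than $a$, so they all give occurrences. Hence the first $h$ letters contribute $(l+q)_h$. The $i$ smaller letters can be ranked among the $l+h$ letters before $a$ in $(l+h+1)_i$ ways. The $j$ larger letters can be ordered, and interleaved in position with the smaller ones, in $j!\binom{i+j}{j}=(i+1)_j$ ways.

Finally, $a$ is the $(j+1)$st largest letter of $L_1M_1$. So it gives an occurrence exactly when $l_2\le j$, and the rest of the code is counted by $J_j$. Since $m_1+1=h+i+j+2$, we obtain the stated recurrence. Both sums in it are divisible by $t$, so it determines the series $J_l$. \qed

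\begin{example}
We find $J_l=1+(l+1)t+(l+1)(l+1+q)t^2+\cdots$. The series $J_0$ agrees with $H$ up to $t^4$, but at $q=0$ its coefficient of $t^5$ is $44$.
\end{example}

\section{A remark on the patterns $\pt{R}$}

If one is content with a recurrence in several parameters, then all patterns $\pt{R}$ can be treated at once. Take a variable $z_R$ for each $R\subseteq\{00,01,02,11,12,21,22\}$. Let $\mathbf s=(s_0,\dots,s_4)\in\{0,\dots,i\}^5$ and $s_0<j\le i$. Define $E=E(i,j,\mathbf s)$ to be the set of those boxes whose condition in the following table holds:
\[
\begin{array}{c|c|c|c|c|c|c}
00&01&02&11&12&21&22\\ \hline
s_0=0&j=s_0+1&j=i&j\le s_1&j>s_2&j\le s_3&j>s_4
\end{array}
\]
Let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false, and put
\begin{align*}
\mathbf s'&=\bigl(j-1,\ i-1,\ 0,\ s_0-1,\ \max(s_0,s_2,s_4)-1\bigr)\qquad(j\le s_0),\\
\mathbf s''&=\bigl(s_0,\ \min(s_1,j-1),\ \max(s_2,j)-1,\ s_3-\chi(j\le s_3),\ s_4-\chi(j\le s_4)\bigr)\qquad(j>s_0).
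\end{align*}

\begin{theorem}\label{main5}
Let $Z_0(\mathbf s)=1$ and, for $i\ge1$,
\[
Z_i(\mathbf s)=x\sum_{j=1}^{s_0}Z_{i-1}(\mathbf s')+\sum_{j=s_0+1}^{i}Z_{i-1}(\mathbf s'')\prod_{R\subseteq E}z_R.
\]
Then, for $n\ge1$,
\[
\sum_{\pi\in S_n}x^{\arec}\prod_Rz_R^{\pt{R}}=x\sum_{j=0}^{n-1}Z_{n-1}(j,n-1,0,n-1,0).
\]
\end{theorem}

\begin{proof}
Read $\pi$ from right to left. When $i<n$ letters are unread, write the suffix already read as $M\,b\,W$, where $b$ is its minimum. Let $s_0,\dots,s_4$ be the numbers of unread letters smaller than $b$, $\min M$, $\max M$, $\min W$ and $\max W$, respectively. Here $\min\emptyset=n+1$ and $\max\emptyset=0$. Let the next letter $a$ be the $j$th smallest unread letter.

If $j\le s_0$, then $a$ is an antirecord and is not the larger letter of any occurrence. The new words $M$ and $W$ are the empty word and the old suffix, so the new state is $\mathbf s'$.

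If $j>s_0$, then $(a,b)$ is the only inversion with larger letter $a$ whose boxes $10$ and $20$ are empty. Its other empty boxes are exactly those in $E$. So it is an occurrence of $\pt{R}$ if and only if $R\subseteq E$. The letter $a$ joins $M$, and the new state is $\mathbf s''$.

By induction on $i$, the total weight of all orders of the unread letters is $Z_i(\mathbf s)$. Finally, $\pi(n)$ is an antirecord, and if $\pi(n)=j+1$ then the state after reading it is $(j,n-1,0,n-1,0)$.
\end{proof}

The recurrence takes $O(n^7)$ operations on polynomials. Inverse and reverse-complement carry the pair of boxes $\{10,20\}$ to $\{01,02\}$, $\{12,02\}$ and $\{21,20\}$. Exactly $5\cdot5\cdot2^3=200$ of the $512$ shadings of $21$ contain none of these four pairs. Using also reversal, we see that Theorem~\ref{main5} gives in polynomial time the distributions of $2\cdot312=624$ of the $1024$ mesh patterns of length~2. Many of these individual distributions have simpler formulas in \cite{KZ,SKZ,FFK}.

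We have not determined the distribution of every mesh pattern of length 2. Theorem~\ref{main3} treats one class outside the above family, but our arguments do not apply, for instance, to $(21,\{11\})$, which counts the permutations covered by $\pi$ in the Bruhat order. We also do not know whether the recurrence in Theorem~\ref{main4} has a solution in closed form comparable to \eqref{eq:main1}.

\begin{thebibliography}{99}

\bibitem{BC} P. Br\"and\'en and A. Claesson, Mesh patterns and the expansion of permutation statistics as sums of permutation patterns, \emph{Electron. J. Combin.} 18(2) (2011), \#P5.

\bibitem{DK} D. Dumont and G. Kreweras, Sur le d\'eveloppement d'une fraction continue li\'ee \`a la s\'erie hyperg\'eom\'etrique et son interpr\'etation en termes de records et anti-records dans les permutations, \emph{European J. Combin.} 9 (1988), 27--32.

\bibitem{FFK} Q. Fang, S. Fu, S. Kitaev, H. Li, X. Su and Z. Sun, On mesh patterns of short length: Equidistribution and enumeration, arXiv:2606.14367.

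\bibitem{FFV} P. Flajolet, J. Fran\c{c}on and J. Vuillemin, Sequence of operations analysis for dynamic data structures, \emph{J. Algorithms} 1 (1980), 111--141.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, \emph{J. London Math. Soc.} (2) 20 (1979), 567--576.

\bibitem{HZ} B. Han and J. Zeng, Equidistributions of mesh patterns of length two and Kitaev and Zhang's conjectures, arXiv:2007.13015.

\bibitem{Hil} \'I. Hilmarsson, I. J\'onsd\'ottir, S. Sigur\dh ard\'ottir, L. Vi\dh arsd\'ottir and H. Ulfarsson, Wilf-classification of mesh patterns of short length, \emph{Electron. J. Combin.} 22(4) (2015), \#P4.13.

\bibitem{KZ} S. Kitaev and P. B. Zhang, Distributions of mesh patterns of short lengths, \emph{Adv. in Appl. Math.} 110 (2019), 1--32.

\bibitem{SZ} A. D. Sokal and J. Zeng, Some multivariate master polynomials for permutations, set partitions, and perfect matchings, and their continued fractions, \emph{Adv. in Appl. Math.} 138 (2022), 102341.

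\bibitem{SKZ} X. Su, S. Kitaev and J. Zhang, Equidistribution of mesh patterns of short length, arXiv:2605.19429.

\bibitem{ZZ} Z.-R. Zhang and H. Zhao, The last distribution-equivalence class of mesh patterns of length 2, arXiv:2607.04111.

\end{thebibliography}
\end{document}
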